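# The Spanning Ratio of the $\Theta_k$-Graph and the Yao Graph $Y_k$ is $\frac{1+\sin(3\theta/4)}{\cos(3\theta/4)}$ for $k=15,19,23,\dots$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $\Theta_k$-graph and the Yao graph $Y_k$ of a finite set $P\subset\mathbb R^2$ are two classical geometric spanners. Both split the plane around each point into $k$ cones of angle $\theta=2\pi/k$ and join the point to its nearest neighbour in every cone. The first measures distance along the cone bisector, and the second uses Euclidean distance. The exact worst-case spanning ratio was previously known for $\Theta_k$ only when $k\equiv2\pmod 4$, and for no Yao graph that is a spanner. We show that for every $k\equiv 3\pmod 4$ with $k\ge15$, both graphs have spanning ratio exactly $(1+\sin\frac{3\theta}4)/\cos\frac{3\theta}4$. The upper bound also holds for $k=7$ and $k=11$. The lower bound is a self-similar point set, analysed with a potential function. The upper bound is an induction that uses the empty region of one edge to confine the path that follows it.

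## 1 Introduction

A central question about a graph on a planar point set is how well it approximates distances. Weight each edge by its Euclidean length. The graph is a *$c$-spanner* if any two vertices are joined by a path at most $c$ times as long as the segment between them, and the least such $c$ is its *spanning ratio*. Many constructions have bounded spanning ratio, but the exact worst-case value is known for very few. These include the Delaunay graphs defined by an equilateral triangle [8], a square [4] and a regular hexagon [12]. See [11] for recent progress on the standard Delaunay triangulation.

We study the two standard cone-based spanners: the Yao graph $Y_k$ [14], and the $\Theta_k$-graph of Clarkson [9] and of Keil and Gutwin [10]. With $\theta=2\pi/k$, Ruppert and Seidel [13] bounded the spanning ratio of $\Theta_k$ by $1/(1-2\sin\frac\theta2)$ for $k\ge7$. The ratio of $\Theta_6$ is $2$ [3, 8]. Bose, De Carufel, Morin, van Renssen and Verdonschot [6] found that the behaviour depends on $k$ modulo $4$. They proved the tight bound $1+2\sin\frac\theta2$ for $k\equiv2\pmod4$, and left gaps in the other three classes. Barba et al. [2] gave upper and lower bounds for Yao graphs, with gaps in all four classes. Most recently, Bose, De Carufel, Hill and Stuart [5] showed that the directed $\Theta_6$-graph has spanning ratio $5$, answering a question from [1]. They point out that $k\equiv2\pmod 4$ remains the only settled class of undirected $\Theta_k$-graphs.

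For $k\equiv3\pmod4$, the upper bounds from [6] and [2] are $\cos\frac\theta4/(\cos\frac\theta2-\sin\frac{3\theta}4)$ for $\Theta_k$ and $1/(1-2\sin\frac{3\theta}8)$ for $Y_k$. We prove that for every such $k\ge15$, the spanning ratio of both graphs is
$$\rho:=\frac{1+\sin(3\theta/4)}{\cos(3\theta/4)}.$$
To our knowledge, this is the first tight bound for any Yao graph, and the first for a $\Theta_k$-graph with $k$ odd. See Table 1.

| Reference | Graph | Spanning Ratio | Notes |
|---|---|---|---|
| [6] | $\Theta_{4m+2}$, $m\ge1$ | $1+2\sin(\theta/2)$ | |
| [5] | directed $\Theta_6$ | $5$ | |
| This paper | $\Theta_{4m+3}$, $m\ge3$ | $\rho$ | For $k=15$: $\rho\approx1.376$, upper bound in [6] $\approx1.486$ |
| This paper | $Y_{4m+3}$, $m\ge3$ | $\rho$ | For $k=15$: $\rho\approx1.376$, upper bound in [2] $\approx1.455$ |

*Table 1: Tight spanning ratios of Theta graphs and Yao graphs.*

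For $k=7$ and $k=11$ we prove the upper bound but not its tightness. For $\Theta_7$, this lowers the upper bound from about $3.514$ to $2.077$, against a lower bound of $2.015$ [6]. We do not treat the other residue classes.

The number $\rho$ is the length of a path with two legs. Let $st$ be a unit segment, and let $sto$ be a triangle with a right angle at $t$ and angle $3\theta/4$ at $s$. Then $\rho=\|so\|+\|ot\|$. When $k\equiv3\pmod4$, the triangle can be placed so that the rays from $s$ and from $t$ towards $o$ are both cone boundaries.

Our lower bound places points alternately on these two rays, converging to $o$. As in [6], we destroy an unwanted edge by adding a nearer point in the relevant cone of each endpoint. As in [5], we obtain the bound as the limit of a geometric sequence. The difficulty is that the added points create edges of their own. We therefore give each point a potential, and show that the potential changes along an edge by at most the length of that edge, apart from a few negligible edges.

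Our upper bound uses two known ideas: a linear inductive bound [6], and starting from the endpoint that sees the other closer to a bisector [2, 6, 7]. The new argument concerns the case where the first edge ends in a thin sliver of its cone. We then follow a sequence of edges in one sideways cone. This path can end on either side of the destination. Induction handles one side, and the empty region of the first edge handles the other.

## 2 Preliminaries

Throughout, $k\equiv3\pmod4$, $k\ge7$, and $\gamma:=\theta/4$. Thus $k\gamma=90^\circ$ and $\rho=\sec3\gamma+\tan3\gamma$. We write $\|pq\|$ for Euclidean distance, $p_x$ and $p_y$ for the coordinates of $p$, and $\langle\varphi\rangle:=(\cos\varphi,\sin\varphi)$.

Fix $k$ equally spaced rays from the origin. Their translates divide the plane around each point into $k$ closed cones. In each cone of $p\in P$ containing other points of $P$, the point $p$ chooses the nearest one, called its *neighbour* in that cone. In $Y_k(P)$, nearness is Euclidean distance. In $\Theta_k(P)$, it is the length of the projection onto the bisector. Two points are adjacent when at least one chooses the other. We write $d(p,q)$ for the length of a shortest path.

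We assume general position: no two points span a line parallel to a cone boundary, and all neighbours are unique. The spanning ratio of a class of graphs is the supremum over all such point sets.

An *axis* is a line parallel to a cone boundary. Since $180^\circ\equiv2\gamma\pmod{4\gamma}$, the reverse of a boundary direction is a bisector direction. Consecutive axes are therefore $2\gamma$ apart, and every vector is within angle $\gamma$ of an axis. Reflection in an axis preserves the system of cones.

We say that a point is nearer *in both senses* if it is strictly nearer under both definitions.

**Observation 1.** *Let $b$ and $q$ lie in the same cone of $p$. If $q-b$ makes an acute angle with the bisector and with $b-p$, then $b$ is nearer to $p$ than $q$ in both senses.*

## 3 Lower Bound

**Lemma 1.** *Let $k\ge15$. For every $\epsilon>0$, there is a point set $P$ such that $\Theta_k(P)$ and $Y_k(P)$ both have spanning ratio at least $\rho-\epsilon$.*

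*Proof.* Set
$$\lambda:=2\sin\gamma,\qquad D:=1-\lambda^2=\frac{\cos3\gamma}{\cos\gamma},\qquad T:=\tan3\gamma.$$
Then $\sin2\gamma=\lambda\cos\gamma$ and $D\sin2\gamma=\lambda\cos3\gamma$. Since $\gamma\le6^\circ$, we have the following estimates, which we use freely:
$$\lambda<0.21,\quad \cos\gamma>0.994,\quad \cos3\gamma>0.95,\quad \sin3\gamma<0.31,\quad T<0.33,\quad \lambda<\sin3\gamma<\tfrac32\lambda .$$

**The two rays.** Rotate the plane so that the boundary directions are those congruent to $3\gamma$ modulo $4\gamma$. One of them is $90^\circ$. Let $s:=(0,0)$, $t:=(1,0)$ and $o:=(1,T)$. For $j\ge1$, put $r_j:=T\lambda^{j-1}$. Let $c_j$ be the point at distance $r_j$ from $o$ on the segment $ot$ if $j$ is odd, and on $os$ if $j$ is even. Thus $c_1=t$ and $\|sc_2\|=\cos2\gamma/\cos\gamma$.

*Frame $j$* is the scaled Cartesian coordinate system with origin $o$ in which $c_j=(-1,0)$ and $c_{j+1}$ is below the $x$-axis. In this frame,
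$$c_{j+1}=\lambda\langle270^\circ-3\gamma\rangle=c_j+D\langle-2\gamma\rangle,\qquad c_{j+2}=c_j+D\langle0\rangle .\tag{1}$$
Direction $\varphi$ of frame $j+1$ is direction $90^\circ-3\gamma-\varphi$ of frame $j$. In every frame, the boundary directions are the multiples of $4\gamma$. We name four cones:

| lower | upper | outer | rear |
|---|---|---|---|
| $[-4\gamma,0]$ | $[0,4\gamma]$ | $[180^\circ-6\gamma,\,180^\circ-2\gamma]$ | $[180^\circ-2\gamma,\,180^\circ+2\gamma]$ |

**The point set.** Fix $N\ge4$. For $1\le j\le N$, *level $j$* consists of the following points, given in frame $j$, each with a weight $W$. Here $\eta:=2\lambda^2$ if $j=1$. For $j\ge2$ we set $\eta:=0$, so that $w_j$ and $c_j$ are the same point.
$$\begin{aligned}
c_j&=(-1,0), & W(c_j)&:=1,\\
w_j&:=c_j+\eta\langle0\rangle, & W(w_j)&:=1-\eta,\\
a_j&:=w_j+\tfrac23\lambda\langle90^\circ-2\gamma\rangle, & W(a_j)&:=1-\|c_ja_j\|,\\
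b_j&:=c_{j+1}+(D-\eta)\langle180^\circ-6\gamma\rangle, & W(b_j)&:=D-\eta-\lambda .
\end{aligned}$$
By (1), we also have
$$b_j=c_j+2D\sin2\gamma\,\langle90^\circ-4\gamma\rangle+\eta\langle-6\gamma\rangle.\tag{2}$$

Put $c_0:=w_0:=s$, and let frame $0$ mean frame $2$. For $0\le j\le N-2$, define a *guard* in frame $j$ by
$$e_j:=w_j+\|w_jc_{j+2}\|\langle4\gamma\rangle .$$
Let $p^*$ denote the reflection of $p$ in the line $x=\frac12$ of the original coordinates. This line is an axis, and $t^*=s$. Let $Q$ consist of the $N$ levels and their reflections. The set $P$ consists of $Q$, the guards, and the reflected guards.

For $p$ in level $j$, define the potentials
$$F(p):=\sec3\gamma+(-1)^{j+1}r_jW(p),\qquad F(p^*):=\rho-F(p).$$
Then $F(s)=0$ and $F(t)=\rho$. A pair $p,q$ is *safe* if $|F(p)-F(q)|\le\|pq\|$. When working in a frame, we scale potential differences by the same factor as lengths.

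**Breaking ties.** For $2\le j\le N$, move $c_j$ by $\delta_j$ in direction $225^\circ$ of frame $j$, where $\delta_2\ll\delta_3\ll\dots\ll\delta_N\ll\delta$ and $\delta$ is tiny. For $j<N$, move $b_j$ by $\delta$ towards the centroid of the triangle $c_jc_{j+1}b_j$. Move each $e_j$ by $\delta$ towards the centroid of $w_jc_{j+2}e_j$. Treat the reflected points symmetrically. In frame $j$, this has three effects.

- **(P1)** $c_{j+2}$ is interior to the lower cones of $c_j$ and $w_j$. For $j\ge1$, also $\|c_jc_{j+2}\|<\|c_jc_{j+1}\|$.
- **(P2)** For $j\ge1$, the points $c_j$ and $b_j$ are interior to the outer cone of $c_{j+1}$, and $b_j$ is the nearer one in both senses.
- **(P3)** $e_j$ is interior to the upper cones of $c_j$ and $w_j$.

A final, much smaller perturbation gives general position. All calculations below, including safety, refer to the unperturbed points. Strict inequalities survive the perturbation, and (P1)–(P3) resolve the ties that matter.

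We say that $p$ is *shielded* from $q$ if, after the perturbation, the cone of $p$ containing $q$ also contains a point that is nearer in both senses. Two points shielded from each other are adjacent in neither graph.

**Claim 1.** *In frame $j$, every point $p$ of level $j$ satisfies*
$$\|p\|\le1,\quad 0\le p_y\le2\lambda,\quad 0\le1+p_x\le6\lambda^2,\quad 0.65<W(p)\le-p_x,\quad \|p\|-W(p)\le\lambda.$$
*Moreover:*

- *(i) If $p\ne c_j$, then $1+p_x\ge\eta$.*
- *(ii) If $p\in\{a_j,b_j\}$, then $-p_x-W(p)\ge2\lambda^3$.*
- *(iii) If $p\ne b_j$, then $\|c_jp\|<D\sin2\gamma$, and $p$ is interior to the rear cone of every $q$ with $\|q\|\le\lambda^2$.*

*Proof.* We omit the index $j$. The inequalities are immediate for $c$ and $w$.

For $a$, we have $\frac49\lambda^2\le\|ca\|^2\le\lambda^2(\frac49+\frac{20}3\lambda^2)<(0.87\lambda)^2$. Also $1+a_x=\eta+\frac23\lambda\sin2\gamma\le\frac83\lambda^2$. Hence
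$$-a_x-W(a)=\|ca\|-(1+a_x)\ge\tfrac13\lambda(2-8\lambda)>2\lambda^3.$$
Further, $\|a\|^2=(1-\eta)^2-\frac43\lambda(1-\eta)\sin2\gamma+\frac49\lambda^2<1$, so $\|a\|-W(a)<\|ca\|<\lambda$.

For $b$, equation (2) gives $3\lambda^2\le1+b_x\le6\lambda^2$ and $0\le b_y\le2\lambda$. Its weight is at least $1-\lambda-3\lambda^2>0.65$. From the definition of $b$ and (1),
$$\begin{aligned}
\|b\|^2&=(D-\eta)^2+\lambda^2-2\lambda(D-\eta)\sin3\gamma<(D-\eta)^2,\\
-b_x-W(b)&=\lambda(1+\sin3\gamma)-2(D-\eta)\sin^23\gamma>\lambda(1-2\sin3\gamma)>2\lambda^3 .
\end{aligned}$$

Finally, let $p\in\{c,w,a\}$, and consider the wedge with apex $p$ and directions $[-2\gamma,2\gamma]$. It contains $o$ at distance at least $(1-\eta)\sin2\gamma-\frac23\lambda>0.23\lambda>\lambda^2$ from both sides. This completes (iii). $\square$

**Claim 2.** *$F$ can be extended to the guards and their reflections so that every pair containing one of them is safe.*

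*Proof.* In the original coordinates, define $\Lambda_s(p):=p\cdot\langle3\gamma\rangle$ and $\Lambda_t(p):=\rho-p_y$. Both functions are $1$-Lipschitz and equal $\sec3\gamma$ at $o$. We first show that
$$\Lambda_s\le F\le\Lambda_t\quad\text{on }Q.\tag{3}$$
For $p$ in level $j$, this reads $p\cdot\langle90^\circ-3\gamma\rangle\le W(p)\le-p_x$ in frame $j$. It follows from Claim 1, since the left side is at most $p_y\le2\lambda$.

For the reflected points, we translate Claim 1 into the original coordinates. A point $p$ of level $1$ satisfies
$$p_x\ge1,\qquad 0\le p_y\le6\lambda^2T,\qquad p_y\ge2\lambda^2T\ \text{ if }p\ne t.\tag{4}$$
Points of the other levels are within $\lambda T<0.07$ of $o$. Hence every point $p$ of a level satisfies $\Lambda_s(p)\ge p_y$. If $p\ne t$, it also satisfies
$$p_y-\Lambda_s(p^*)=p_y(1-\sin3\gamma)-(1-p_x)\cos3\gamma\ge2\lambda^2T(1-\sin3\gamma).\tag{5}$$
In level $1$ this follows from (4). In the other levels, the middle expression exceeds $T(0.79\cdot0.69-0.21)>0.3T$. For $p=t$ it is zero. Now (3) for $p$ gives $p_y\le F(p^*)\le\rho-\Lambda_s(p)$, which proves (3) for $p^*$.

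Next consider a guard $e=e_j$ in frame $j$, and write $c_{j+2}=(-r,0)$. Then $e=c_{j+2}+\ell\langle90^\circ+2\gamma\rangle$, where $\ell=2\|w_jc_{j+2}\|\sin2\gamma$. The ratio $\ell/r$ exceeds $1.7/\lambda$ for $j\ge1$ and $1.9/T$ for $j=0$, so $\ell>3r$. Therefore
$$e\cdot\bigl(\langle0\rangle+\langle90^\circ-3\gamma\rangle\bigr)=\ell(\cos5\gamma-\sin2\gamma)-r(1+\sin3\gamma)>0.$$
This says that $\Lambda_s(e)>\Lambda_t(e)$. For $p,q\in Q$, we obtain
$$\begin{aligned}
F(q)-F(p)&\le\Lambda_t(q)-\Lambda_s(p)&&\text{by (3),}\\
&\le\bigl(\Lambda_t(q)-\Lambda_t(e)\bigr)+\bigl(\Lambda_s(e)-\Lambda_s(p)\bigr)&&\text{since }\Lambda_s(e)>\Lambda_t(e),\\
&\le\|qe\|+\|ep\|.
\end{aligned}$$
By symmetry, the resulting inequality also holds for reflected guards. For every guard or reflected guard $e$, set $F(e):=\min_{p\in Q}(F(p)+\|pe\|)$. The inequality shows that $e$ is safe with every point of $Q$. The minimum is a $1$-Lipschitz function of $e$, so pairs of guards are safe too. $\square$

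**Claim 3.** *Any two points of the same level are safe.*

*Proof.* In frame $j$, projecting (2) onto $\langle90^\circ-4\gamma\rangle$ gives
$$\|c_jb_j\|\ge(2D-\eta)\sin2\gamma>1.8\lambda>\lambda+3\lambda^2\ge1-W(b_j).$$
Thus $W(q)\ge1-\|c_jq\|$ throughout the level, with equality except at $b_j$, which has the smallest weight. If $W(p)>W(q)$, then $W(p)-W(q)\le\|c_jq\|-\|c_jp\|\le\|pq\|$. $\square$

**Claim 4.** *Let $1\le j\le N-2$. If $p$ is in level $j$ and $q$ is in level $j+1$, then $p$ and $q$ are safe or shielded from each other.*

*Proof.* Work in frame $j$, and abbreviate $c:=c_j$, $c':=c_{j+1}$, $c'':=c_{j+2}$ and $b:=b_j$. Converting directions from frame $j+1$ gives
$$q=c'+\mu\langle\pm\gamma\rangle\quad\text{for some }0\le\mu\le2\lambda^2.\tag{6}$$
In particular, $q$ is below the $x$-axis. If $q\ne c'$, the angle $bc'q$ is obtuse. Hence $\|bq\|\ge D-\eta\ge W(b)+\lambda W(q)$, so $b$ and $q$ are safe.

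Now let $p\ne b$, and let $-\zeta$ be the direction of $c'-p$. The point $p$ is on or above the line $cc'$, and $\|cp\|<D\sin2\gamma$. Thus $2\gamma\le\zeta<4\gamma$, with equality only for $p=c$. By (6) and $q_y<0\le p_y$, the point $q$ is interior to the lower cone of $p$.

*The point $p$ is shielded from $q$.* The point $c''$ lies in the lower cone of $p$, by (P1) if $p\in\{c,w_j\}$ and by Claim 1(iii) if $p=a_j$. The vector $c'-c''$ has direction $-90^\circ-\gamma$, so $c''$ has the smaller projection onto the bisector $\langle-2\gamma\rangle$. The perpendicular bisector of $c'c''$ is the line through $c$ with direction $-\gamma$. If $p\neq c$, then $p$ lies strictly on the side of $c''$, and if $p=c$, then (P1) applies. So $c''$ is nearer than $c'$ in both senses. If $q\ne c'$, then $c'$ is nearer than $q$ by (6) and Observation 1.

*The point $q$ is shielded from $p$.* The point $p$ lies in the rear cone or the outer cone of $q$. When $q=c'$, only the outer cone is possible after the perturbation, since either $\zeta>2\gamma$ or (P2) applies.

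Suppose that $q\ne c'$ and that $p$ lies in the rear cone of $q$. By (6), $c'$ is interior to this cone. It is nearer than $p$ by Observation 1.

Suppose instead that $p$ lies in the outer cone of $q$. We show that $b$ lies in this cone and is nearer. With $\nu:=\langle90^\circ-2\gamma\rangle$, we have
$$\nu\cdot(q-c)\le\nu\cdot(p-c)<\lambda<(D-\eta)\sin4\gamma=\nu\cdot(b-c).$$
So $b$ is strictly on the correct side of the boundary with direction $180^\circ-2\gamma$. It is strictly on the correct side of the other boundary by (6), or by (P2) if $q=c'$.

Measured from $c'$ along the bisector $\langle180^\circ-4\gamma\rangle$, the projection of $b$ is $(D-\eta)\cos2\gamma$, while that of $p$ is at least $D\cos2\gamma-\eta\cos4\gamma$. Also,
$$\|c'p\|\ge(p-c')\cdot\langle180^\circ-2\gamma\rangle\ge D-\eta\cos2\gamma\ge\|c'b\|.$$
Both comparisons are strict unless $p=c$ and $\eta=0$. In that case (6) forces $q=c'$, and (P2) applies. Finally, if $q\ne c'$, the angle $pc'q$ is larger than the obtuse angle $bc'q$. The law of cosines then gives $\|qb\|<\|qp\|$. $\square$

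**Claim 5.** *Let $0\le j\le N-2$. Let $p$ be in level $j$, or let $p=s$ if $j=0$. If $q$ is in a level $i\ge j+2$, then $p$ and $q$ are safe or shielded from each other.*

*Proof.* Work in frame $j$. First let $p\in\{a_j,b_j\}$, and put $f:=(-\lambda)^{i-j}W(q)$. The potential difference of the pair is $W(p)-f>0$. By Claim 1, $\|q\|-f\le\lambda^3$ if $i=j+2$, and $\|q\|-f\le2\lambda^3$ otherwise. Claim 1(ii) now gives
$$W(p)-f\le(\|p\|-2\lambda^3)-(\|q\|-2\lambda^3)\le\|pq\|.$$

Next let $p\in\{c_j,w_j\}$. The pair $p,c_{j+2}$ is safe with equality, so assume $q\ne c_{j+2}$.

If $j\ge1$, then $c_j$, $w_j$ and $a_j$ are interior to the rear cone of $q$, by Claim 1(iii). By Observation 1, $a_j$ is nearer than $w_j$, and $w_j$ is nearer than $c_j$ if they differ.

If $j=0$, then $s=(-1/(\lambda\sin3\gamma),0)$ and $w_1^*=s+2\lambda\langle90^\circ-3\gamma\rangle$. The origin is at distance $\cos\gamma/\sin3\gamma>1+2\lambda$ from both lines through $s$ with directions $\pm2\gamma$. Since $\|q\|\le1$, both $s$ and $w_1^*$ are interior to the rear cone of $q$. By Observation 1, $w_1^*$ is nearer.

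In both cases $q$ is shielded from $p$, and $q$ lies in the lower or upper cone of $p$. The point $c_{j+2}$ lies on the common boundary of these cones. If $i=j+2$, then $q$ is interior to the upper cone, and $q-c_{j+2}$ has direction $90^\circ-2\gamma$ or $90^\circ-4\gamma$. If $i>j+2$, its direction is within $\arcsin\lambda<13^\circ$ of $0$. By Observation 1, $c_{j+2}$ is therefore nearer to $p$ than $q$ in each cone containing $q$.

After the perturbation, the lower cone contains $c_{j+2}$ by (P1), and the upper cone contains $e_j$ by (P3). By construction, the unperturbed $e_j$ is no farther from $p$ than $c_{j+2}$ in either sense. So $p$ is shielded from $q$. $\square$

**Claim 6.** *If $p$ and $q$ belong to levels, then $p^*$ and $q$ are safe or shielded from each other.*

*Proof.* We use the original coordinates. First let $p$ and $q$ both be in level $1$. By (4) and $6\lambda^2T<\lambda/2<\tan\gamma$, the direction of $q-p^*$ lies in $(-\gamma,\gamma)$. So $q$ is interior to the cone $[-\gamma,3\gamma]$ of $p^*$. Since $p^*_x\le0\le p^*_y<(c_2)_y$, this cone also contains $c_2$, where we use (P1) if $p^*=s$. Furthermore,
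$$c_2\cdot\langle\gamma\rangle=\|sc_2\|\cos2\gamma<\cos\gamma\le q\cdot\langle\gamma\rangle,\qquad \|p^*c_2\|\le|p^*_x|+\|sc_2\|<|p^*_x|+1\le\|p^*q\|.$$
Thus $p^*$ is shielded from $q$. By symmetry, $q$ is shielded from $p^*$.

Otherwise, by symmetry, we may assume that $q$ has level $i\ge2$. Claim 5 covers $p=t$, so let $p\ne t$. Taking $q_x$ in frame $2$, we have
$$F(q)-\Lambda_s(q)=\lambda T\bigl(-q_x-(-\lambda)^{i-2}W(q)\bigr).$$
The bracket is at most $\lambda$ for $i=2$ by Claim 1, at most $\lambda(1+\sin3\gamma)$ for $i=3$ by (1) and (6), and at most $2\lambda^2$ for $i\ge4$. Hence
$$\begin{aligned}
F(q)-\Lambda_s(q)&\le\lambda^2T(1+\sin3\gamma)\\
&\le2\lambda^2T(1-\sin3\gamma)&&\text{since }\sin3\gamma<\tfrac13,\\
&\le F(p^*)-\Lambda_s(p^*)&&\text{by (5) and }F(p^*)\ge p_y.
\end{aligned}$$
It follows that $F(q)-F(p^*)\le\|p^*q\|$. Since $F(p^*)<0.4<F(q)$, the pair is safe. $\square$

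By Claims 2–6, every edge of either graph is safe, except possibly for edges among the six points of levels $N-1$ and $N$, or among their six reflections. A simple path uses at most ten such edges, and $F$ changes by at most $2r_{N-1}$ along each. The perturbation changes every distance by $O(\delta)$. Summing along a shortest path gives
$$\rho=F(t)-F(s)\le d(s,t)+20r_{N-1}+O(|P|\delta).$$
Since $\|st\|=1+O(\delta)$, the lemma follows by taking $N$ large and then $\delta$ small. $\blacksquare$

## 4 Upper Bound

Define
$$g(\beta):=\frac{\sin(\beta+2\gamma)+\cos(\beta-\gamma)}{\cos3\gamma}.$$
This sinusoid satisfies
$$g(-2\gamma)=1,\qquad g(\gamma)=\rho,\qquad g(\beta)=g(90^\circ-\gamma-\beta).\tag{7}$$
It is positive and concave on $[-2\gamma,90^\circ+\gamma]$, and increasing up to the midpoint $45^\circ-\gamma/2$. For a vector $q$ at angle $\alpha\in[0,\gamma]$ from the nearest axis, let $\Phi(q):=g(\alpha)\|q\|$.

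**Theorem 1.** *Let $k\equiv3\pmod4$ with $k\ge7$, and let $P$ be in general position. In both $\Theta_k(P)$ and $Y_k(P)$, all $s,t\in P$ satisfy*
$$d(s,t)\le\Phi(t-s)\le\rho\|st\|.$$

Together with Lemma 1, this determines both spanning ratios for $k\ge15$.

A *standard frame* is a Cartesian coordinate system, of either orientation, in which the bisector of some cone points straight up. The *bearing* of a vector is its angle from the positive $y$-axis, measured towards the positive $x$-axis. The upward cone has bearings $[-2\gamma,2\gamma]$, and the axes have the even multiples of $\gamma$ as bearings. Because $k\equiv3\pmod4$, the bearings $[90^\circ-\gamma,90^\circ+3\gamma]$ also form a cone, which we call $K$.

In a standard frame, define the linear functions
$$h(q):=\frac{q_y}{\cos2\gamma},\qquad \xi(q):=q_x+q_y\tan2\gamma,\qquad L:=h+X\xi,$$
where $X:=g(90^\circ)=(\cos2\gamma+\sin\gamma)/\cos3\gamma$. The function $\xi$ is non-negative on the upward cone and on $K$.

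A vector $q$ with bearing $\beta$ has $L(q)=g(\beta)\|q\|$, because both sides are linear in $q$ and agree at bearings $-2\gamma$ and $90^\circ$. The identity $\cos^22\gamma-\sin^2\gamma=\cos\gamma\cos3\gamma$ gives
$$X=\frac{\cos\gamma+X\sin\gamma}{\cos2\gamma}.\tag{8}$$

**Lemma 2.** *If $q$ has bearing $\beta\in[0,90^\circ-\gamma]$, then $\Phi(q)\le L(q)$.*

*Proof.* The bearings $0$ and $90^\circ-\gamma$ are axes. By (7), equality therefore holds when $\beta\le\gamma$ or $\beta\ge90^\circ-2\gamma$. Between these values, concavity gives $g(\beta)\ge\rho$. $\blacksquare$

**Lemma 3.** *Let $v$ be the neighbour of $s$ in the upward cone, and let $z\ne s$ be any point of $P$ in that cone. Then $\|sv\|\le h(z-s)$ and $\|vz\|<\|sz\|$. In particular, $\|sv\|\le h(v-s)\le L(v-s)$.*

*Proof.* Every vector $q$ in the upward cone has $\|q\|\le h(q)$.

In $Y_k$, we have $\|sv\|\le\|sz\|\le h(z-s)$. The angle $vsz$ is less than $60^\circ$, so $\|vz\|<\|sz\|$.

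In $\Theta_k$, we have $\|sv\|\le h(v-s)\le h(z-s)$. The point $v\ne s$ lies in the triangle cut from the cone by the horizontal line through $z$. Both top corners are within $2\tan2\gamma\,\|sz\|<\|sz\|$ of $z$. Convexity of the distance to $z$ gives $\|vz\|<\|sz\|$. $\blacksquare$

We prove Theorem 1 together with the next lemma, by induction on $\|st\|$.

**Lemma 4.** *Suppose that, in some standard frame, $t-s$ has bearing $\alpha\in(-2\gamma,\gamma]$. Let $v$ be the neighbour of $s$ in the upward cone. If $v_x\le t_x$, then*
$$\|sv\|+d(v,t)\le L(t-s).$$

Lemma 4 implies Theorem 1 for pairs at the same distance. To see this, note that one of the two directions of the axis nearest to $t-s$ is a bisector. After exchanging $s$ and $t$ if necessary, there is thus a standard frame with $|\alpha|\le\gamma$. After a reflection if necessary, $v_x\le t_x$. Lemma 4 then gives
$$d(s,t)\le g(\alpha)\|st\|\le g(|\alpha|)\|st\|=\Phi(t-s).$$

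Now fix $s,t,v$ as in Lemma 4, with $s$ at the origin, and assume both statements for all strictly closer pairs. If $v=t$, Lemma 3 gives the result. This includes the base case, since Lemma 3 forces $v=t$ for a closest pair.

Otherwise, let $\beta\in[0,180^\circ]$ be the bearing of $t-v$. By Lemma 3, induction applies to $v$ and $t$. If $\beta\le90^\circ-\gamma$, then
$$\begin{aligned}
\|v\|+d(v,t)&\le L(v)+\Phi(t-v)&&\text{by Lemma 3 and induction,}\\
&\le L(v)+L(t-v)=L(t)&&\text{by Lemma 2.}
\end{aligned}$$
So let $\beta>90^\circ-\gamma$. We finish this section under two assumptions, which are removed in Section 5.

**Assumption 1.** $\beta\le90^\circ$.

Define a path $v_0,v_1,\dots$ with $v_0:=v$. As long as $v_i\ne t$ and $t-v_i$ has bearing in $(90^\circ-\gamma,90^\circ+\gamma)$, let $v_{i+1}$ be the neighbour of $v_i$ in its cone $K$. This cone contains $t$, so by Lemma 3 the distance to $t$ strictly decreases. The path therefore ends at some $z:=v_n$, and $n\ge1$ by Assumption 1.

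Let $h'$ and $L'$ denote the functions $h$ and $L$ of the standard frame obtained by rotating until $K$ points up. This rotation subtracts $90^\circ+\gamma$ from all bearings. By Lemma 3,
$$\|v_iv_{i+1}\|\le h'(v_{i+1}-v_i)\le L'(v_{i+1}-v_i).\tag{9}$$

**Assumption 2.** Either $z=t$, or $t-z$ has bearing in $[90^\circ+\gamma,270^\circ+\gamma]$.

In the rotated frame, $t-v_{n-1}$ has bearing in $(-2\gamma,0)$, and Assumption 2 says that the $x$-coordinate of $z$ is at most that of $t$. So Lemma 4 applies inductively to $v_{n-1}$ and $t$. We obtain
$$\begin{aligned}
d(v,t)&\le L'(v_{n-1}-v)+L'(t-v_{n-1})&&\text{by (9) and Lemma 4,}\\
&=g(\beta-90^\circ-\gamma)\,\|vt\|&&\text{by linearity,}\\
&\le g(90^\circ-\gamma-\beta)\,\|vt\|&&\text{since $\beta\le90^\circ$ and $g$ increases on $[-2\gamma,0]$,}\\
&=L(t-v)&&\text{by (7).}
\end{aligned}$$
Adding $\|v\|\le L(v)$ proves Lemma 4 under the two assumptions.

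## 5 Remaining Cases of the Upper Bound

Section 5.1 treats the case where Assumption 1 fails. Section 5.2 treats the case where Assumption 1 holds and Assumption 2 fails.

### 5.1 Proving Lemma 4 without Assumption 1

Here $\beta>90^\circ$, so $v_y>t_y$. This is possible only in $Y_k$, where $\|v\|\le\|t\|$. It follows that $|v_x|<|t_x|$, and hence $t_x>0$. The bearing $\alpha_v$ of $v$ has $\cos\alpha_v>\cos\alpha$, so $|\alpha_v|<\alpha\le\gamma$.

The triangle $svt$ has angle $\beta-\alpha>90^\circ-\gamma$ at $t$. This angle is acute because $\|v\|\le\|t\|$. Thus $\psi:=90^\circ+\gamma-\beta$ lies in $(0,\gamma)$, and it is the angle between $t-v$ and the nearest axis. By the law of sines,
$$\|vt\|\le\frac{\sin2\gamma}{\cos\gamma}\|v\|=2\sin\gamma\,\|v\|<\tfrac12\|v\|.$$
Therefore
$$\begin{aligned}
\|v\|+d(v,t)&\le\|v\|+g(\psi)\|vt\|&&\text{by induction,}\\
&=\|v\|+\bigl(g(\psi)-g(\psi-2\gamma)\bigr)\|vt\|+L(t-v)&&\text{by (7),}\\
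&\le\|v\|+\tfrac12\bigl(g(0)-g(-2\gamma)\bigr)\|v\|+L(t-v)&&\text{by concavity,}\\
&\le g(-\gamma)\|v\|+L(t-v)&&\text{by concavity and }g(-2\gamma)=1,\\
&\le L(v)+L(t-v)=L(t)&&\text{since }|\alpha_v|<\gamma.
\end{aligned}$$

### 5.2 Proving Lemma 4 using only Assumption 1

The path stopped at $z$ and Assumption 2 fails, so $t-z$ has bearing in $(-90^\circ+\gamma,\,90^\circ-\gamma]$. Let $\omega:=\max(0,z_x-t_x)$ be the amount by which the path overshoots $t$. Apply Lemma 2 to $t-z$, or to its reflection in the $y$-axis if $\omega>0$. With induction, this gives
$$d(z,t)\le\Phi(t-z)\le L(t-z)+2X\omega.\tag{10}$$

**Claim 7.** *The point $z$ lies in the upward cone of $s$, and $2\omega\le\xi(z)\sin\gamma/\cos2\gamma$.*

*Proof.* Since $v$ is in the upward cone and $z-v$ is in $K$, we have $\xi(z)\ge\xi(z-v)\ge0$. So $z$ is on the correct side of the left boundary of the cone. It remains to check the right boundary and to bound $\omega$.

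*Case $\Theta_k$.* Let $u$ be the unit bisector of $K$, which has bearing $90^\circ+\gamma$. The choice of $z$ gives $z\cdot u\le t\cdot u$, and $\alpha\le\gamma$ gives $t\cdot u\le0$. Thus $z$ has bearing in $[-2\gamma,\gamma]$. Moreover, $(t-z)\cdot u\ge0$ shows that the bearing of $t-z$ is at least $\gamma$. Hence $\omega=0$.

*Case $Y_k$.* Let $p:=v_{n-1}$, so that $\|pz\|\le\|pt\|\le\|vt\|<\|t\|$. Let $u$ be the unit vector with bearing $90^\circ+2\gamma$, which is the outer normal of the right boundary. It is within angle $3\gamma$ of $t-p$. Since $\alpha\le\gamma$,
$$z\cdot u\le p\cdot u+\|pt\|\le t\cdot u+(1-\cos3\gamma)\|pt\|\le(1-\cos3\gamma-\sin\gamma)\|t\|<0.$$
For the last step, the function $1-\cos3\gamma-\sin\gamma$ is convex on $[0,\pi/14]$, zero at $0$, and less than $0.219-0.222$ at $\pi/14$. So $z$ lies in the upward cone.

Now suppose $\omega>0$. The vector $t-p$ is within angle $\gamma$ of the $x$-axis, so
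$$2\omega\le2(1-\cos\gamma)\|pt\|\le2\tan(\gamma/2)\sin\gamma\,\|vt\|<0.23\sin\gamma\,\|vt\|.$$
On the other hand, $z-v$ lies in $K$ and $z_x-v_x>t_x-v_x\ge\|vt\|\cos\gamma$. Therefore
$$\xi(z)\ge\xi(z-v)\ge(1-\tan2\gamma\tan3\gamma)(z_x-v_x)>0.6\cos2\gamma\,\|vt\|.$$
These two bounds prove the claim. $\square$

We can now use the empty region of the edge $sv$. Since $\|zt\|<\|st\|$, we have $z\ne s$. Claim 7 and Lemma 3 therefore give
$$\|v\|\le h(z).\tag{11}$$
Put $\kappa:=\sin3\gamma/\cos2\gamma$. From the definitions,
$$h'(q)=\frac{q_x\cos\gamma-q_y\sin\gamma}{\cos2\gamma}=\frac{\cos\gamma}{\cos2\gamma}\,\xi(q)-\kappa\,h(q).\tag{12}$$
As $v$ lies in the upward cone, the first expression gives $-h'(v)\le\kappa\|v\|$. Hence
$$\begin{aligned}
\|v\|+d(v,z)&\le\|v\|+h'(z-v)&&\text{by (9),}\\
&\le(1+\kappa)h(z)+h'(z)&&\text{by (11),}\\
&=h(z)+\frac{\cos\gamma}{\cos2\gamma}\,\xi(z)&&\text{by (12),}\\
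&=L(z)-X\frac{\sin\gamma}{\cos2\gamma}\,\xi(z)&&\text{by (8),}\\
&\le L(z)-2X\omega&&\text{by Claim 7.}
\end{aligned}$$
Adding (10) gives $\|v\|+d(v,t)\le L(t)$. This completes the proofs of Lemma 4 and Theorem 1. $\blacksquare$

## References

[1] H. A. Akitaya, A. Biniaz and P. Bose. On the spanning and routing ratios of the directed $\Theta_6$-graph. *Comput. Geom.*, 105–106:101881, 2022.

[2] L. Barba, P. Bose, M. Damian, R. Fagerberg, W. L. Keng, J. O'Rourke, A. van Renssen, P. Taslakian, S. Verdonschot and G. Xia. New and improved spanning ratios for Yao graphs. *J. Comput. Geom.*, 6(2):19–53, 2015.

[3] N. Bonichon, C. Gavoille, N. Hanusse and D. Ilcinkas. Connections between Theta-graphs, Delaunay triangulations, and orthogonal surfaces. In *Proc. WG*, 2010.

[4] N. Bonichon, C. Gavoille, N. Hanusse and L. Perković. Tight stretch factors for $L_1$- and $L_\infty$-Delaunay triangulations. *Comput. Geom.*, 48(3):237–250, 2015.

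[5] P. Bose, J.-L. De Carufel, D. Hill and J. Stuart. The spanning ratio of the directed $\Theta_6$-graph is 5. arXiv:2603.09048, 2026.

[6] P. Bose, J.-L. De Carufel, P. Morin, A. van Renssen and S. Verdonschot. Towards tight bounds on theta-graphs: More is not always better. *Theoret. Comput. Sci.*, 616:70–93, 2016.

[7] P. Bose, P. Morin, A. van Renssen and S. Verdonschot. The $\theta_5$-graph is a spanner. *Comput. Geom.*, 48(2):108–119, 2015.

[8] L. P. Chew. There are planar graphs almost as good as the complete graph. *J. Comput. Syst. Sci.*, 39(2):205–219, 1989.

[9] K. L. Clarkson. Approximation algorithms for shortest path motion planning. In *Proc. STOC*, 1987.

[10] J. M. Keil and C. A. Gutwin. Classes of graphs which approximate the complete Euclidean graph. *Discrete Comput. Geom.*, 7:13–28, 1992.

[11] G. Mo, K. Cheng and H. Ding. The stretch factor of planar Delaunay triangulations is nearly determined. arXiv:2609.07979, 2026.

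[12] L. Perković, M. Dennis and D. Türkoğlu. The stretch factor of hexagon-Delaunay triangulations. *J. Comput. Geom.*, 12(2), 2021.

[13] J. Ruppert and R. Seidel. Approximating the $d$-dimensional complete Euclidean graph. In *Proc. CCCG*, 1991.

[14] A. C. Yao. On constructing minimum spanning trees in $k$-dimensional spaces and related problems. *SIAM J. Comput.*, 11(4):721–736, 1982.
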